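\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Kuramoto model on a sphere with arbitrary weights]{The Kuramoto model on a sphere with arbitrary weights: Synchronization from volume expansion on the M\"obius group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ identical particles on the unit sphere in $\mathbb R^d$, steered by a common order parameter $Z$. Lipton, Mirollo, and Strogatz proved that if $Z=\sum a_ix_i$, with weights $0<a_i<1/2$ summing to one, then almost every trajectory runs from incoherence to synchrony. Here we settle the question for all real weights and all $d\ge2$. Almost every trajectory synchronizes if and only if $a=\sum a_i$ is positive, and almost every trajectory emerges from incoherence if and only if, in addition, no weight exceeds $a/2$. Every trajectory has a limiting shape, and we determine which kinds of limit occur with positive probability. At $a=0$ the dimension matters: synchrony has positive probability exactly when $d\ge4$ and at least four weights are negative. The synchronization theorem itself needs no gradient structure. It holds for any smooth order parameter whose reduced flow uniformly expands Haar measure on the M\"obius group. This covers arbitrarily strong frustration and gives a synchronization time of order $\log N$ with the optimal constant.
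\end{abstract}

\maketitle

\begin{quotation}
When some members of a swarm attract the others and some repel them, it is far from clear that the swarm will align. For the Kuramoto model on a sphere, we show that a single number decides: almost all initial states align exactly when the total coupling is positive. The mechanism is geometric. Each trajectory traces a path in hyperbolic space, and two particles can be far apart only while that path is near a particular geodesic. Positive total coupling inflates volume exponentially, whereas the available room near a geodesic grows only linearly, so almost every path is forced away. We also work out what happens when the total coupling is negative or zero. In the second case, spheres in four or more dimensions support a slow form of synchronization that has probability zero on the circle and on the ordinary sphere.
\end{quotation}

\section{Introduction}

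Identical oscillators in Kuramoto's model\cite{kuramoto} have far fewer effective degrees of freedom than they seem to. Watanabe and Strogatz\cite{ws} found $N-3$ constants of motion for them, and these were later traced to an action of the M\"obius group.\cite{mms} Chen, Engelbrecht, and Mirollo\cite{cem17,cem19} then used the hyperbolic geometry of the disc to classify the dynamics when each oscillator enters the order parameter with its own weight.

The group action survives when the circle is replaced by a sphere.\cite{lohe09,tanaka,lohe18} Lipton, Mirollo, and Strogatz\cite{lms} showed that a weighted order parameter $Z=\sum a_ix_i$ produces a gradient flow on the hyperbolic ball. Assuming $0<a_i<1/2$ and $\sum a_i=1$, they proved that almost all trajectories synchronize in forward time and approach the states with $Z=0$ in backward time. They left open the case of weights of both signs, and singled out total weight zero as especially interesting.

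Mixed signs remove the usual tools. The magnitude of $Z$ need not be monotone, and the flow on the ball can have many fixed points. If we also allow a phase lag, the potential disappears. What is left to drive synchronization?

We show that volume expansion is enough. The reduced flow on the M\"obius group has divergence $(d-1)\sum a_i$, whatever the individual weights may be. In Section~\ref{sec:volume} we prove that a positive lower bound on this divergence forces almost all trajectories to synchronize, for any smooth order parameter, with an explicit probability estimate (Theorem~\ref{thm:sync}). Sections~\ref{sec:continuum} and \ref{sec:complex} carry the argument to infinite populations and to the complex model, and Section~\ref{sec:previous} compares it with earlier work. In Section~\ref{sec:weights} we classify the long-term behavior for every choice of real weights (Theorem~\ref{thm:class}). This yields necessary and sufficient conditions for each half of the Lipton--Mirollo--Strogatz theorem (Corollary~\ref{cor:iff}).

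\section{Preliminaries}

\subsection{The model}

Fix $d\ge2$ and $N\ge3$. On $X=(S^{d-1})^N$ we study
\begin{equation}
\dot x_i=Ax_i+Z-\langle Z,x_i\rangle x_i,\quad i=1,\dots,N, \label{model}
\end{equation}
where the antisymmetric matrix $A$ and the vector $Z\in\mathbb R^d$ are smooth functions on $X$, the same for all $i$. Let $\Delta\subset X$ be the diagonal and $\Sigma=\{Z=0\}$. ``Almost all'' refers to $\sigma^N$, where $\sigma$ is the uniform probability measure on the sphere. Differentiating $\langle x_i,x_j\rangle$ gives
\begin{equation}
\frac{d}{dt}|x_i-x_j|=-\frac12\langle Z,x_i+x_j\rangle\,|x_i-x_j|. \label{chorddot}
\end{equation}

\subsection{Hyperbolic geometry}

We follow the notation of Ref.~\onlinecite{lms}; see Refs.~\onlinecite{beardon,stoll} for background. The ball $B^d$ carries the metric $2|dw|/(1-|w|^2)$, with distance $\dist$ and volume $\mathrm{vol}$. Each element of its group $G$ of orientation-preserving isometries is uniquely $g=\zeta M_w$, where $\zeta\in SO(d)$, $w=g^{-1}(0)$, and the boost $M_w$ acts on the sphere by
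\[
M_w(x)=\frac{(1-|w|^2)(x-w)}{|x-w|^2}-w .
\]
The infinitesimal generators of this action are the vector fields $Ax+Z-\langle Z,x\rangle x$ with $A$ and $Z$ constant. The measure $g_*\sigma$ has density $P(g(0),\cdot)$, where
\[
P(z,x)=\left(\frac{1-|z|^2}{|z-x|^2}\right)^{d-1}.
\]
The group is unimodular. We normalize its Haar measure $m$ so that $g\mapsto g(0)$ and $g\mapsto g^{-1}(0)$ both carry $m$ to $\mathrm{vol}$, and we put $G_r=\{g:\dist(0,g(0))\le r\}$.

For distinct $p,q\in S^{d-1}$, joined by the geodesic $[p,q]$,
\begin{align}
|M_w(p)-M_w(q)|&=\frac{(1-|w|^2)\,|p-q|}{|w-p|\,|w-q|}\label{chord1}\\
&=\frac{2}{\cosh\dist(w,[p,q])}.\label{chord2}
\end{align}
The first equality is the distance formula for an inversion. The second reduces by invariance to $w=0$, where it is the formula for the angle of parallelism.

Every $g$ acts on $X$ by a diffeomorphism. By Fubini's theorem, a Borel set $E\subset X$ is therefore null if and only if, for almost every $p\in X$, the set $\{w:M_w(p)\in E\}$ is null. The same holds with $\{g:gp\in E\}$. We use this freely to pass between $X$ and a single group orbit.

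\subsection{Three standard tools}

(T1) If a forward trajectory of a real-analytic gradient flow has an accumulation point $v$ in the domain, then it converges to $v$, and $v$ is a critical point.\cite{loj} For a nonconstant trajectory $w(t)$ of a Euclidean gradient flow, $(w-v)/|w-v|$ converges as well.\cite{kmp}

(T2) If the linearization of a smooth flow at a fixed point has a positive eigenvalue, then the points converging to it form a null set. This follows from the center-stable manifold theorem.\cite{shub}

(T3) If a smooth family of vector fields is transverse to the zero section jointly in the point and the parameter, then for almost every parameter all zeros are nondegenerate.\cite{gp} In particular, there are only countably many of them.

\section{Reduced Equations}

Choose a basis $E_\mu$ of the Lie algebra of $G$, and write the generator with coefficients $A(x),Z(x)$ as $\sum_\mu f_\mu(x)E_\mu$. Each $E_\mu$ defines a vector field on $X$. It also defines one on $G$, with flow $g\mapsto\exp(tE_\mu)g$. For a base point $p\in X$, the map $g\mapsto gp$ carries the second field to the first. Hence $x(t)=g(t)p$ solves \eqref{model} whenever
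\begin{equation}
\dot g=\sum_\mu f_\mu(gp)\,E_\mu(g). \label{groupflow}
\end{equation}
In the coordinates $g=\zeta M_w$ one has\cite{lms}
\begin{equation}
\dot w=-\tfrac12(1-|w|^2)\,\zeta^{-1}Z, \label{wdot}
\end{equation}
so $w$ moves with hyperbolic speed $|Z|$.

Left translations preserve $m$, so each $E_\mu$ is divergence free on $G$. The divergence of \eqref{groupflow} at $g$ is therefore $D(gp)$, where
\[
D=\sum_\mu E_\mu f_\mu
\]
is a function on $X$. When $A$ is constant, only the $d$ boosts $\dot x_i=e_\mu-\langle e_\mu,x_i\rangle x_i$ contribute. Their coefficients are the components of $Z$, so
\begin{equation}
D(x)=\sum_{i=1}^N\tr\Bigl(\frac{\partial Z}{\partial x_i}\,(I-x_ix_i^T)\Bigr). \label{div}
\end{equation}

\section{Volume Expansion and Synchronization}\label{sec:volume}

\subsection{The synchronization theorem}

We need two lemmas. The first concerns a single group orbit, and the second converts Haar measure into probability on $X$. Let $\omega_k$ be the volume of the Euclidean unit ball in $\mathbb R^k$.

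\begin{lemma}\label{lem:tube}
Let $\phi_t$ be a smooth flow on $G$ with divergence at least $(d-1)s>0$, along which $w=g^{-1}(0)$ has hyperbolic speed at most $L$. Fix distinct $p,q\in S^{d-1}$, and put $c_t(g)=|\phi_t(g)p-\phi_t(g)q|$. For $r,\epsilon>0$ and $t\ge0$,
\[
m\{g\in G_r:c_t(g)\ge\epsilon\}\le2\omega_{d-1}(r+Lt)\Bigl(\frac{2e^{-st}}{\epsilon}\Bigr)^{d-1}.
\]
Moreover, $\limsup_{t\to\infty}t^{-1}\log c_t(g)\le-s$ for almost every $g$.
\end{lemma}

\begin{proof}
Call the set $W$; we may assume $\epsilon\le2$. By Liouville's formula, $m(\phi_tW)\ge e^{(d-1)st}m(W)$.

Now consider the $w$-coordinate of a point of $\phi_tW$. It lies within distance $r+Lt$ of the origin. By \eqref{chord2} it also lies within distance $R$ of $[p,q]$, where $\cosh R=2/\epsilon$. Nearest-point projection onto a geodesic does not increase distances, so $w$ belongs to the tube of radius $R$ over a fixed segment of length $2(r+Lt)$. In Fermi coordinates the volume element is $\cosh\varrho\,\sinh^{d-2}\varrho$, so this tube has volume $2(r+Lt)\,\omega_{d-1}\sinh^{d-1}R$. Since $\sinh R<2/\epsilon$, the estimate follows.

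For $s'<s$, the bounds with $\epsilon=e^{-s't}$ are summable over integer $t$. By the Borel--Cantelli lemma, almost every $g\in G_r$ has $c_t(g)<e^{-s't}$ for all large integers $t$. Finally, $\log c_t(g)$ is $L$-Lipschitz in $t$ by \eqref{chord2}. Let $s'\to s$ and $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:average}
For every Borel set $E\subset X$ and every $r>0$,
\[
\int_X m\{g\in G_r:gp\in E\}\,d\sigma^N(p)\ge\frac{\omega_dr^d\,\sigma^N(E)}{e^{(d-1)Nr^2/2}}.
\]
\end{lemma}

\begin{proof}
Put $J(z,x)=\prod_iP(z,x_i)$. The left side equals
\[
\int_E\int_{\dist(0,z)\le r}J(z,x)\,d\mathrm{vol}(z)\,d\sigma^N(x).
\]
We have $|z-x_i|\,|z+x_i|\le1+|z|^2$ and
\[
\frac{1+|z|^2}{1-|z|^2}=\cosh\dist(0,z)\le e^{r^2/2}.
\]
Hence $J(z,x)J(-z,x)\ge e^{-(d-1)Nr^2}$, and the arithmetic mean of $J(z,x)$ and $J(-z,x)$ is at least $e^{-(d-1)Nr^2/2}$. The region of integration is symmetric under $z\mapsto-z$ and has volume at least $\omega_dr^d$.
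\end{proof}

\begin{theorem}\label{thm:sync}
Suppose that $D\ge(d-1)s>0$ and $|Z|\le L$ on $X$. Then almost every trajectory of \eqref{model} converges to $\Delta$, and
\[
\limsup_{t\to\infty}\,t^{-1}\log|x_i-x_j|\le-s .
\]
If the initial positions are independent and uniform, then for all $i\ne j$, $t\ge0$, and $\epsilon>0$,
\begin{multline}
\mathbb P\bigl(|x_i(t)-x_j(t)|\ge\epsilon\bigr)\\
\le d\,N^{d/2}(1+Lt)\Bigl(\frac{4e^{-st}}{\epsilon}\Bigr)^{d-1}. \label{bound}
\end{multline}
\end{theorem}

\begin{proof}
For each base point $p$ with distinct coordinates, Lemma~\ref{lem:tube} applies to the flow \eqref{groupflow} and the points $p_i,p_j$. The first assertion follows by Fubini's theorem.

For the second, let $E$ be the set of initial conditions with $|x_i(t)-x_j(t)|\ge\epsilon$. Lemma~\ref{lem:tube} bounds the integrand in Lemma~\ref{lem:average}. Take $r=N^{-1/2}$ and use $2\sqrt e<4$. Also $2\omega_{d-1}/\omega_d\le d$, because the unit $d$-ball contains a double cone of volume $2\omega_{d-1}/d$. This gives \eqref{bound}.
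\end{proof}

\subsection{Examples}

Let $A$ be constant. For a linear order parameter $Z=\sum K_ix_i$ with matrix coefficients, \eqref{div} gives
\[
D=\sum_i\bigl(\tr K_i-\langle x_i,K_ix_i\rangle\bigr).
\]
For a nonlinear function of the centroid, $Z=f(N^{-1}\sum x_i)$, it gives $D\ge(d-1)s$ whenever the symmetric part of the Jacobian of $f$ is at least $sI$. The most important example has constant divergence.

\begin{corollary}\label{cor:frustration}
Let $A$ be constant and $Z=\sum(a_iI+W_i)x_i$, where the $a_i$ are real and the frustration matrices $W_i$ are antisymmetric. Put $a=\sum a_i$.

If $a>0$, then Theorem~\ref{thm:sync} holds with $s=a$. On each trajectory converging to $\Delta$, the quantity $e^{at}|x_i-x_j|$ has a positive limit unless $x_i\equiv x_j$.

If $a<0$, no trajectory outside $\Delta$ has a limit point in $\Delta$.
\end{corollary}

\begin{proof}
Here $D=(d-1)a$. If the configuration has diameter $\delta$, then $\langle Z,x_i\rangle=a+O(\delta)$, and \eqref{chorddot} gives
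\begin{equation}
\frac d{dt}\log|x_i-x_j|=-a+O(\delta). \label{nearsync}
\end{equation}
For $a>0$, a small diameter decays exponentially, so the error term is integrable. For $a<0$, the diameter increases whenever it is small and positive.
\end{proof}

\subsection{The synchronization time}

Fix $d$, $\epsilon$, and a bound on $L/s$. By \eqref{bound}, any given pair of particles is within $\epsilon$, with probability tending to one as $N\to\infty$, at a time $t$ with
\[
st=\frac{d}{2(d-1)}\log N+O(\log\log N).
\]
The leading constant cannot be lowered, even for the classical coupling.

\begin{proposition}
Let $A=0$ and $Z=N^{-1}\sum x_i$, with independent uniform initial positions. There is a constant $C(d)$ such that, with probability at least $3/8$, we have $|x_1-x_2|>1/2$ for all $0\le t\le\frac{d}{2(d-1)}\log N-C(d)$.
\end{proposition}

\begin{proof}
We have $\dot Z=HZ$, where $H=I-N^{-1}\sum x_ix_i^T$. Put $\lambda=1-1/d$ and $\kappa=4N^{-1/2}$. At time zero, $|Z|^2$ and $\|H-\lambda I\|^2$ both have mean at most $1/N$. So with probability at least $1/2-2/16$ we start with $|x_1-x_2|\ge\sqrt2$, $|Z|\le\kappa$, and $\|H\|\le\mu:=\lambda+\kappa$.

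Let $\ell(t)=\int_0^t|Z|$. No particle has moved farther than $\ell$, so $\|H\|\le\mu+\ell$. Integrating $d|Z|/dt\le(\mu+\ell)|Z|$ and using $\mu\ge1/2$, we find
\[
\dot\ell\le\kappa+\mu\ell+\ell^2/2\le\mu(\ell+2\kappa)(1+\ell).
\]
Thus $\ell$ needs time at least
\[
\frac1\mu\int_0^{1/4}\frac{1-\ell}{\ell+2\kappa}\,d\ell\ge\frac{\log N}{2\lambda}-O(1)
\]
to reach $1/4$. Until then, $|x_1-x_2|\ge\sqrt2-1/2$.
\end{proof}

\section{Continuum Limit}\label{sec:continuum}

Lemma~\ref{lem:tube} makes no reference to $N$. Label the particles by the points $\alpha$ of a probability space with measure $\nu$. Let $A$ be constant, and take
\[
Z=\int\bigl(a(\alpha)I+W(\alpha)\bigr)x(\alpha)\,d\nu(\alpha),
\]
where $a(\alpha)$ is real, $W(\alpha)$ is antisymmetric, and both are integrable.

\begin{proposition}
Suppose $\int a\,d\nu>0$. For every measurable profile $p(\alpha)\in S^{d-1}$ and almost every $g\in G$, the solution starting from $g\circ p$ satisfies
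\[
\iint|x(\alpha,t)-x(\beta,t)|\,d\nu(\alpha)\,d\nu(\beta)\to0 .
\]
\end{proposition}

\begin{proof}
The function $g\mapsto Z(g\circ p)$ is smooth and bounded, so \eqref{groupflow} defines a flow $\phi_t$, and the solution is $x(\alpha,t)=\phi_t(g)p(\alpha)$. Differentiating under the integral shows that the divergence is $(d-1)\int a\,d\nu$. By Lemma~\ref{lem:tube}, for each pair $\alpha,\beta$ the integrand tends to zero for almost every $g$. Now apply Fubini's theorem and dominated convergence.
\end{proof}

No regularity of the profile is needed. The exceptional set of $g$ cannot be dispensed with, since the uniform state is stationary.

\section{Complex Case}\label{sec:complex}

On the unit sphere in $\mathbb C^k$ there is a second model,\cite{tanaka,lms}
\[
\dot x_j=Ax_j+Z-\langle x_j,Z\rangle x_j .
\]
Here $A$ is a constant anti-Hermitian matrix, and the inner product is Hermitian and linear in its first argument.

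\begin{proposition}
If $Z=\sum a_jx_j$ with $a_j\in\mathbb C$ and $\operatorname{Re}\sum a_j>0$, then almost every trajectory synchronizes.
\end{proposition}

\begin{proof}
The right side is a generator of the unimodular group $PU(k,1)$, which acts transitively on the complex ball by isometries of the Bergman metric.\cite{goldman} We again obtain a flow \eqref{groupflow}, along which $w=g^{-1}(0)$ has bounded speed. Its divergence is the real trace of
\[
v\mapsto\sum_ja_j\bigl(v-\langle x_j,v\rangle x_j\bigr).
\]
The conjugate-linear part has trace zero, so $D=2k\operatorname{Re}\sum a_j>0$.

The Bergman metric has sectional curvature bounded above by a negative constant, and its geodesics through $0$ are diameters. So for each $\epsilon>0$ there is an $R$ such that the geodesic joining two boundary points at least $\epsilon$ apart passes within $R$ of $0$. Thus $|gp_i-gp_j|\ge\epsilon$ puts $w$ within $R$ of $[p_i,p_j]$. The part of this tube reachable from $G_r$ by time $t$ is covered by $O(1+t)$ balls of radius $R+1$. As in Lemma~\ref{lem:tube}, the set of $g\in G_r$ with $|x_i(t)-x_j(t)|\ge\epsilon$ has measure $O((1+t)e^{-Dt})$.

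Apply the Borel--Cantelli lemma at the times $t\in\epsilon\mathbb N$. Since the particles have bounded speed, $\limsup|x_i-x_j|=O(\epsilon)$ for almost every $g$. Let $\epsilon\to0$ and use Fubini's theorem.
\end{proof}

\section{Relation to Previous Research}\label{sec:previous}

The reduction \eqref{wdot}, and the potential \eqref{potential} used below, are taken from Lipton, Mirollo, and Strogatz.\cite{lms} Besides proving their theorem, they describe without proof the antipodal backward limit that occurs when one positive weight outweighs all the rest.

On the circle, weighted order parameters are well understood. Chen, Engelbrecht, and Mirollo\cite{cem19} allow complex weights and prove almost global synchronization when their sum has positive real part. They credit an independent discovery of that result to Lohe.\cite{lohe17} They also treat backward limits, and they identify real weights of total zero with a planar electrostatic field. For $d=2$, therefore, the qualitative content of Corollary~\ref{cor:frustration} and much of Theorem~\ref{thm:class} are theirs. Their proofs use rational functions and planar phase portraits. Our division of trajectories according to where $w$ meets the boundary follows them. The Hamiltonian criterion in their earlier paper\cite{cem17} is the two-dimensional form of the condition $D=0$.

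In higher dimensions, the global results we know of assume attractive coupling. Frouvelle and Liu\cite{fl} analyze positive weights and probability measures, and Markdahl, Thunberg, and Gon\c calves\cite{mtg} prove almost global consensus on connected graphs for $d\ge3$. Ha, Kim, Park, and Ryoo\cite{hkpr} prove synchronization with a frustration matrix $aI+W$, under conditions on that matrix and on the initial data. For a common $A$, Corollary~\ref{cor:frustration} needs only $a>0$, and it excludes only a null set of data. Chen, Lin, and Parmaksiz\cite{clp} recently obtained estimates, uniform in time, for equal weights and initial laws with nonzero mean. The bound \eqref{bound} concerns the uniform law, whose mean vanishes.

The idea of deducing almost global convergence from an expanding measure is the basis of Rantzer's dual Lyapunov theorem.\cite{rantzer} What we add is the use of Haar measure on the M\"obius group, together with the tube estimate that makes up for its infinite mass.

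\section{Linear Order Parameters with Arbitrary Real Weights}\label{sec:weights}

From now on
\[
Z=\sum_{i=1}^Na_ix_i,\qquad a=\sum_{i=1}^Na_i,
\]
with real weights that are not all zero. Let $n$ be the number of negative weights. Passing to the frame defined by $\dot R=AR$, $R(0)=I$, removes $A$ without changing $|Z|$ or any distance between particles. So we set $A=0$, and our conclusions hold for every $A$.

Take a base point $p$ with distinct coordinates. Equation \eqref{wdot} closes and becomes the hyperbolic gradient flow\cite{lms}
\begin{gather}
\dot w=-\tfrac12(1-|w|^2)Z(M_w(p))=-\nabla_{hyp}\Phi,\notag\\
\Phi(w)=\sum_{i=1}^Na_i\log\frac{1-|w|^2}{|w-p_i|^2}. \label{potential}
\end{gather}
Replacing $p$ by $gp$ conjugates this flow by $g$.

\subsection{Three possible fates}

We call a trajectory with distinct coordinates
\begin{itemize}
\item \emph{synchronous} if all the distances $|x_i-x_j|$ tend to zero;
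\item \emph{solitary of type $k$} if $|x_i-x_j|\to0$ for $i,j\ne k$, while $|x_k-x_i|$ has a positive limit for $i\ne k$;
\item \emph{incoherent} if all the distances have positive limits.
\end{itemize}
A fate is \emph{observable} if it occurs for a set of initial conditions of positive measure.

By \eqref{chord1}, if $w$ tends to a boundary point $v$ along a sequence of times, then all particles with $p_i\ne v$ merge along that sequence. Together with (T1), this has two consequences. A trajectory is incoherent exactly when $w$ converges to a fixed point in $B^d$, and then $Z\to0$. If it is solitary of type $k$, then $w\to p_k$.

Let $C_k\subset X$ be the set where all particles other than $x_k$ coincide. Let $C_k^-\subset C_k$ be the set where $x_k$ is antipodal to them. Fix $l\ne k$, and put
\[
\delta=\max_{i,j\ne k}|x_i-x_j|,\qquad\gamma=\langle x_k,x_l\rangle .
\]
Then $Z=(a-a_k)x_l+a_kx_k+O(\delta)$. For distinct $i,j\ne k$, \eqref{chorddot} gives
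\begin{align}
\frac d{dt}\log|x_i-x_j|&=-a+a_k(1-\gamma)+O(\delta),\label{cluster}\\
\dot\gamma&=a(1-\gamma^2)+O(\delta).\label{angle}
\end{align}

\begin{lemma}\label{lem:nonzero}
If $a\ne0$, every trajectory with distinct coordinates has one of the three fates. A solitary trajectory of type $k$ converges to $C_k^-$, and this requires $a_k\le a/2$.
\end{lemma}

\begin{proof}
If $w$ accumulates in $B^d$, the trajectory is incoherent by (T1). Otherwise $|w|\to1$, and the forward limit set $\Omega\subset X$ lies in $\bigcup_kC_k$. This limit set is compact, connected, and invariant in both directions of time.

By \eqref{angle}, every orbit in $C_k\setminus C_k^-$ approaches $\Delta$ in one direction of time. So either $\Omega$ meets $\Delta$, or it lies in the disjoint union of the $C_k^-$. In the first case, \eqref{nearsync} shows that $a>0$ and that the trajectory is synchronous. In the second, $\Omega$ lies in a single $C_k^-$. The right side of \eqref{cluster} then tends to $2a_k-a$, which cannot be positive.
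\end{proof}

When $a=0$, we have $\Phi=-F$, where
\[
F(w)=\sum_ia_i\log|w-p_i|^2 .
\]
This function is real-analytic on all of $\mathbb R^d$ except at its \emph{poles}, the $p_i$ with $a_i\ne0$. Put $h=1-|w|^2$, and let a prime denote differentiation in the time $\tau$ defined by $d\tau=\frac14h^2dt$. Using $2\langle w,w-p_i\rangle=|w-p_i|^2-h$, we obtain
\begin{equation}
w'=\nabla F,\qquad h'=2h\sum_i\frac{a_i}{|w-p_i|^2}, \label{euclid}
\end{equation}
where the gradient is Euclidean. In particular $\nabla F$ is tangent to the unit sphere. Also, $h$ cannot tend to zero in finite time $\tau$ while $w$ stays away from the poles. A trajectory that stays away from them therefore runs through all $\tau\ge0$.

\begin{lemma}\label{lem:zero}
If $a=0$, every trajectory with distinct coordinates has one of the three fates. Either $w$ converges to a critical point of $F$ in the closed ball, or $w\to p_k$ with $a_k<0$. In the latter case the trajectory is solitary of type $k$. If $a_k<0$, this happens for all initial points $w$ near $p_k$.
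\end{lemma}

\begin{proof}
Near a pole $p_k$, the distance $\rho=|w-p_k|$ obeys
\[
\rho'=2a_k/\rho+O(1).
\]
If $a_k>0$, then $w$ cannot accumulate at $p_k$. If $a_k<0$, then $\rho$ decreases to zero once it is small. In that case \eqref{euclid} gives $(\log(h/\rho))'=O(1/\rho)$, so $d\log(h/\rho)/d\rho$ is bounded and $h/\rho$ has a positive limit. By \eqref{chord1}, the trajectory is solitary of type $k$.

Otherwise $w$ stays away from the poles, and by (T1) it converges to a critical point $v$ of $F$. If $|v|<1$, the trajectory is incoherent. If $v$ is a boundary point other than the $p_i$, it is synchronous. The remaining possibility is $v=p_k$ with $a_k=0$. Then
\[
h/\rho=-2\langle p_k,(w-p_k)/\rho\rangle-\rho
\]
converges, by the second part of (T1). So the trajectory is synchronous or solitary of type $k$.
\end{proof}

\subsection{Incoherent limits}

For $x\in X$, define the symmetric matrix
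\[
H(x)=\sum_ia_i(I-x_ix_i^T),\qquad\tr H=(d-1)a .
\]

\begin{lemma}\label{lem:incoherent}
Incoherence is observable if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $H(x)$ is negative definite for some $x\in\Sigma$;
\item[(ii)] exactly two weights are nonzero, and they are equal and negative.
\end{enumerate}
Each of these conditions forces $a<0$.
\end{lemma}

\begin{proof}
To first order in $w$, we have $M_w(x_i)=x_i-2w+2\langle w,x_i\rangle x_i$. So for a base point $x\in\Sigma$, the linearization at $w=0$ is $\dot w=H(x)w$. Under (i) this fixed point is a hyperbolic sink. It persists for all nearby base points, and incoherence is observable.

Suppose (i) fails and at least three weights are nonzero. At a configuration with distinct coordinates, the tangent spaces $x_i^\perp$ with $a_i\ne0$ together span $\mathbb R^d$. Hence $(p,w)\mapsto Z(M_w(p))$ is a submersion. By (T3), for almost every $p$ there are countably many fixed points, and $H$ is invertible at each. Since $H$ is not negative definite, it has a positive eigenvalue. By (T2), incoherence is not observable.

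Finally, suppose at most two weights are nonzero. A point of $\Sigma$ with distinct coordinates requires two equal weights carried by antipodal particles. The inner product $\gamma$ of these particles satisfies $\dot\gamma=a(1-\gamma^2)$, and $|Z|^2=a^2(1+\gamma)/2$. If $a>0$, then $Z\to0$ only when $\gamma(0)=-1$. If $a<0$, then $Z$ decays exponentially, so the path of $w$ has finite hyperbolic length and converges in $B^d$.
\end{proof}

\subsection{Negative total weight}

\begin{lemma}\label{lem:solitary}
Let $a<0$. The solitary fate of type $k$ is observable if and only if $a_k<a/2$, or $a_k=a/2$ and $n\ge3$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nonzero} excludes $a_k>a/2$. If $a_k<a/2$, choose $\gamma_0\in(-1,1)$ so that $-a+a_k(1-\gamma)<0$ on $[-1,\gamma_0]$. By \eqref{cluster} and \eqref{angle}, for small $\delta_0$ the region $\{\delta\le\delta_0,\ \gamma\le\gamma_0\}$ is forward invariant, and $\delta$ decays exponentially in it. So type $k$ is observable.

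In the borderline case, rescale time so that $a=-2$ and $a_k=-1$. The numbers $c_i=-a_i$, $i\ne k$, then sum to $1$. Pass to the upper half-space model, with points $w=(\xi,y)$ and $y>0$. Send $p_k$ to $\infty$ and the other $p_i$ to points $q_i$ of the boundary plane, translated so that $\sum c_iq_i=0$. Put
\[
r=|w|,\qquad\beta=|\xi|/r,\qquad V=\sum c_i|q_i|^2 .
\]
Formula \eqref{chord2} becomes $|x_k-x_i|=2y/|w-q_i|$. Thus a solitary trajectory of type $k$ has $r\to\infty$ and $\beta\to0$.

Up to a constant, the potential is
\begin{align*}
\Phi&=-2\log y+\sum c_i\log|w-q_i|^2\\
&=-\log(1-\beta^2)+\sum c_i\log(1+\epsilon_i),
\end{align*}
where $\epsilon_i=(|q_i|^2-2\langle\xi,q_i\rangle)/r^2$. Both $\epsilon_i$ and $r\partial_r\epsilon_i$ are $O((\beta+1/r)/r)$, and $\sum c_i\epsilon_i=V/r^2$. Hence
\[
r^3\partial_r\Phi=-2V+O\bigl((\beta+1/r)^2\bigr).
\]
Suppose $V\ne0$. Since $\dot r=-y^2\partial_r\Phi$, we see that $\dot r$ has the sign of $V$ throughout a region $U=\{r\ge r_0,\ \beta\le\beta_0\}$ with $0<\beta_0<1$. If $V<0$, this rules out type $k$.

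If $V>0$, enlarge $r_0$ so that $\Phi>\beta_0^2/2$ on the face $\beta=\beta_0$. The interior points of $U$ with $\Phi<\beta_0^2/2$ form a nonempty open set. Their trajectories cannot leave $U$, because $r$ increases and $\Phi$ decreases. The region $U$ contains no fixed point, and its only ideal boundary point is $p_k$. By Lemma~\ref{lem:nonzero}, these trajectories have type $k$.

It remains to find the sign of $V$. If $n\ge3$, two of the coefficients, say $c_j$ and $c_l$, are positive. For a unit vector $e$, take $q_j=c_le$, $q_l=-c_je$, and all other $q_i=0$. Then $V>0$, and this persists on an open set of base points.

Otherwise only one coefficient $c_l$ is positive. Then
\[
V=\sum_ic_i|q_i-q_l|^2-|q_l|^2
\]
is negative for distinct $q_i$, unless all the other $c_i$ vanish. In that last case $q_l=0$ and $\partial_r\Phi=0$, so $r$ is constant and type $k$ is again impossible.
\end{proof}

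\subsection{Zero total weight}

When $a=0$, the synchronized state is linearly neutral. Whether it attracts a set of positive measure depends on the signature of a quadratic form.

\begin{lemma}\label{lem:critical}
Let $a=0$. The solitary fate of type $k$ is observable if and only if $a_k<0$. Synchrony is observable if and only if $d\ge4$ and $n\ge4$. On almost every synchronous trajectory, $\sqrt t\,|x_i-x_j|$ has a positive limit for all $i\ne j$.
\end{lemma}

\begin{proof}
For $v\in S^{d-1}$ and $p_i\ne v$, write
\[
\eta_i=\frac{v-p_i}{|v-p_i|^2}=\frac v2+q_i,\qquad q_i\in v^\perp .
\]
The map $p_i\mapsto q_i$ is a stereographic projection, and so a diffeomorphism onto $v^\perp$. Since $a=0$, we have $\nabla F(v)=2\sum a_iq_i$. Moving a single pole changes this tangent vector in any direction we like. By (T3), for almost every $p$ all critical points of $F|_{S^{d-1}}$ are nondegenerate. They are countable and do not depend on the $p_k$ with $a_k=0$. So for almost every $p$, none of those $p_k$ is critical.

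Fix such a $p$. The claim about solitary fates now follows from Lemma~\ref{lem:zero}. That lemma also shows that on a synchronous trajectory, $w$ converges to a critical point $v\in S^{d-1}\setminus\{p_i\}$.

At such a point $\sum a_iq_i=0$. Hence $\sum a_i\eta_i\eta_i^T$ equals $Q=\sum a_iq_iq_i^T$, and the Euclidean Hessian of $F$ is
\begin{equation}
2\sum_ia_i\bigl(|\eta_i|^2I-2\eta_i\eta_i^T\bigr)=2\bigl((\tr Q)I-2Q\bigr). \label{hessian}
\end{equation}
Let $\lambda_1\le\dots\le\lambda_{d-1}$ be the eigenvalues of $Q$ on $v^\perp$; note that $Qv=0$. By (T2), $v$ attracts only a null set unless \eqref{hessian} is negative semidefinite. Its restriction to $v^\perp$ is nondegenerate, so semidefiniteness means
\begin{equation}
\tr Q\le0,\qquad\tr Q<2\lambda_1 . \label{trace}
\end{equation}
If $\lambda_1\ge0$, the first inequality gives $Q=0$, which contradicts the second. So $\lambda_1<0$. If $Q$ had at most two negative eigenvalues, we would have $\tr Q\ge2\lambda_1$. It therefore has at least three, and $d\ge4$.

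Let $Y\subset v^\perp$ be a three-dimensional subspace on which $Q$ is negative definite. For $\theta\in\mathbb R$ and $u\in Y$,
\[
\sum_ia_i\bigl(\theta+\langle u,q_i\rangle\bigr)^2=\langle u,Qu\rangle .
\]
If $n\le3$, we can choose $(\theta,u)\ne0$ so that $\theta+\langle u,q_i\rangle=0$ whenever $a_i<0$. The left side is then nonnegative, so $u=0$. Since $n\ge1$, it follows that $\theta=0$, a contradiction. Hence $n\ge4$.

The same analysis gives the rate. Almost every synchronous trajectory ends at a point satisfying \eqref{trace}, where $\tr Q<0$. In the original time, \eqref{euclid} reads $\dot h=\frac12h^3(\tr Q+o(1))$. Thus $h\sim(|\tr Q|\,t)^{-1/2}$, and we apply \eqref{chord1}.

Conversely, let $d\ge4$ and $n\ge4$. Consider the vectors $\xi\in\mathbb R^N$ that are supported on four given indices of negative weight and satisfy $\sum a_i\xi_i=0$. They form a three-dimensional space on which $-\sum a_i\xi_i^2$ is positive definite. Choose a basis $\xi^1,\xi^2,\xi^3$ that is orthonormal for this form. Fix $v\in S^{d-1}$ and orthonormal vectors $e_1,e_2,e_3\in v^\perp$, and define $p$ by $q_i=\sum_\mu\xi_i^\mu e_\mu$.

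Then $\nabla F(v)=0$, and $-Q$ is an orthogonal projection of rank three. The Hessian \eqref{hessian} has eigenvalues $-2$ and $-6$, and $\sum a_i|v-p_i|^{-2}=\tr Q=-3$. So there is a closed Euclidean ball $U$ centered at $v$ with three properties: it contains no $p_i$, the field $\nabla F$ points strictly inward on $\partial U$, and $\sum a_i|w-p_i|^{-2}<0$ on $U$. These properties persist for all nearby base points, almost all of which have distinct coordinates. For them, every trajectory starting in $U\cap B^d$ stays in $U$ and has $h\to0$ by \eqref{euclid}. It is therefore synchronous.
\end{proof}

The smallest example has five particles on $S^3$, with weights $(4,-1,-1,-1,-1)$.

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $d\ge2$, $N\ge3$, and $Z=\sum a_ix_i$, with real weights that are not all zero. Let $a$ be their sum and $n$ the number of negative ones. Every trajectory of \eqref{model} with distinct coordinates is synchronous, solitary, or incoherent. The observable fates are exactly the following.
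\begin{enumerate}
\item[(a)] If $a>0$: synchrony alone. Distances decay like $e^{-at}$.
\item[(b)] If $a=0$: the solitary fate of type $k$ for each $k$ with $a_k<0$; and synchrony if and only if $d\ge4$ and $n\ge4$. On almost every synchronous trajectory, distances decay like $t^{-1/2}$.
\item[(c)] If $a<0$: the solitary fate of type $k$ if and only if $a_k<a/2$, or $a_k=a/2$ and $n\ge3$; and incoherence if and only if condition (i) or (ii) of Lemma~\ref{lem:incoherent} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:nonzero} and \ref{lem:zero} give the trichotomy. Part (a) is Corollary~\ref{cor:frustration}. Part (b) follows from Lemmas~\ref{lem:incoherent} and \ref{lem:critical}. Part (c) follows from Corollary~\ref{cor:frustration} and Lemmas~\ref{lem:incoherent} and \ref{lem:solitary}.
\end{proof}

Coincident particles stay together, so they can be merged and their weights added. With only two clusters, \eqref{angle} holds without an error term. Hence all the distances $|x_i-x_j|$ converge for every initial condition in $X$.

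\begin{corollary}\label{cor:iff}
Under the hypotheses of Theorem~\ref{thm:class}:
\begin{enumerate}
\item[(a)] Almost all trajectories converge to $\Delta$ as $t\to\infty$ if and only if $a>0$.
\item[(b)] Almost all trajectories converge to $\Sigma$ as $t\to-\infty$ if and only if $a>0$ and $\max_ia_i\le a/2$. In that case every trajectory with distinct coordinates does so.
\end{enumerate}
\end{corollary}

\begin{proof}
When $a=0$ some weight is negative, so (a) can be read off from the theorem.

For (b), note that reversing time changes the sign of every weight. By compactness, convergence to $\Sigma$ is equivalent to $Z\to0$. If $a<0$, almost every backward trajectory synchronizes, and $|Z|\to|a|>0$. If $a=0$, some solitary fate is observable in backward time, and on it $|Z|=|a_k|\,|x_k-x_l|+o(1)$ has a positive limit.

If $a>0$, Lemma~\ref{lem:nonzero} shows that each backward trajectory with distinct coordinates is incoherent or converges to some $C_k^-$ with $a_k\ge a/2$. On $C_k^-$ we have $|Z|=2a_k-a$. So $Z\to0$ in all cases when $\max a_i\le a/2$. If instead some $a_k>a/2$, then type $k$ is observable by Lemma~\ref{lem:solitary}, and $Z\not\to0$ on it.
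\end{proof}

\subsection{The complexity of stable incoherence}

Condition (i) of Lemma~\ref{lem:incoherent} is the only entry in the classification that cannot be checked at a glance. It holds whenever the weights can be grouped into blocks whose sums all lie in $(a/2,0)$. Indeed, the absolute values of these sums are then the sides of a nondegenerate planar polygon. Placing each block at the direction of its side gives $Z=0$ and makes $H$ negative definite. For example, the weights $(-3,-1,-1,2)$ make both incoherence and a solitary fate observable.

One might hope to replace (i) by a simple inequality. No efficiently checkable replacement exists unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}
For each fixed $d\ge2$, it is NP-hard to decide from a list of rational weights whether incoherence is observable.
\end{proposition}

\begin{proof}
Given positive integers $b_j$ with sum $2b$, it is NP-complete to decide whether they split into two groups of sum $b$.\cite{karp} Put $\epsilon=1/(26b)$, and take
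\[
a_1=a_2=-(b+1),\qquad a_3=-\epsilon,\qquad a_{3+j}=b_j .
\]
Then $a=-2-\epsilon$, and condition (ii) fails. If a splitting exists, attach one group to particle $1$ and the other to particle $2$. The block sums are $-1,-1,-\epsilon$, so (i) holds.

Conversely, suppose $x\in\Sigma$ and $H(x)$ is negative definite. Choose a unit vector $e$ orthogonal to $u=(x_1+x_2)/2$ such that $x_1-x_2\in\mathbb Re$. Let $\Pi=I-ee^T$, so that $\Pi x_1=\Pi x_2=u$. Since $Z=0$,
\[
\sum_ia_i|\Pi x_i-u|^2=\langle e,He\rangle+a|u|^2<-2|u|^2 .
\]
The terms $i=1,2$ vanish, and the term $i=3$ is at least $-4\epsilon$. Therefore
\[
\sum_jb_j|\Pi x_{3+j}-u|^2+2|u|^2<4\epsilon .
\]
It follows that $|\Pi x_{3+j}|^2<(2+\sqrt2)^2\epsilon<12\epsilon$. So $\langle x_{3+j},e\rangle$ is within $12\epsilon$ of a sign $s_j=\pm1$. Now $\langle Z,e\rangle=0$ gives $|\sum s_jb_j|\le\epsilon+24b\epsilon<1$. This integer must vanish, and the signs define a splitting.
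\end{proof}

\section{Summary and Discussion}

For the Kuramoto model on a sphere with real weights, almost global synchronization is equivalent to positivity of the total weight. The reason is that the reduced flow expands volume on the M\"obius group, and the same reason applies to frustrated, nonlinear, and infinite systems for which no potential is available. When the total weight is negative, solitary and incoherent limits take over, and they can coexist. When it is zero, solitary limits always occur with positive probability, and from dimension four onward they can compete with algebraically slow synchronization.

Some questions remain open. For general matrix or nonlinear coupling, we have shown only that $D>0$ is sufficient for synchronization. We have also not treated frustrated coupling with total weight zero. There the flow on $G$ preserves volume but need not be a gradient, and on the circle it is known to have families of closed orbits.\cite{cem19} Finally, a population made of several families with different rotation terms reduces to a flow on a product of copies of $G$. Volume expansion on that product does not say which family will synchronize, and deciding this would bear on the existence of stable chimera states in higher dimensions.

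\end{document}
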